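\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{hypothesis}{Refutation Hypothesis}
\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\leqm}{\leq^{\mathrm{P}}_{\mathrm{m}}}
\newcommand{\leqT}{\leq^{\mathrm{P}}_{\mathrm{T}}}
\newcommand{\leqmp}{\leq^{\Ppoly}_{\mathrm{m}}}
\newcommand{\leqTp}{\leq^{\Ppoly}_{\mathrm{T}}}

\title{\bf Cook versus Karp Completeness for NP:\\ A Separation and a Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

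\begin{document}
\maketitle

\begin{abstract}
The question whether Turing completeness and many-one completeness
differ for NP dates from 1975. The known separations assume
subexponential or exponential hardness, and none of them covers
many-one reductions with arbitrary polynomial advice. We prove a
separation and a collapse:
\begin{enumerate}
\item If some NP problem is hard to refute on average for
  polynomial-size nondeterministic circuits, then there is a
  Turing-complete set for NP that is not many-one complete, even under
  P/poly reductions. The hypothesis holds if random 3-CNF formulas
  have no short refutations, or if there is a polynomial-time demi-bit
  generator.
\item There is an oracle relative to which the polynomial-time
  hierarchy is infinite, one-way permutations exist, and every set
  that is complete for NP under P/poly Turing reductions is complete
  under uniform many-one reductions.
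\end{enumerate}
Thus average-case hardness against nondeterministic circuits separates
the two notions, while no relativizing proof can separate them using
worst-case hardness in the form $\NP\not\subseteq\coNP/\poly$,
average-case hardness against deterministic circuits, or both.
\end{abstract}

\section{Introduction}

Cook defined NP-completeness with Turing reductions, and Karp and Levin
defined it with many-one reductions. Ladner, Lynch, and Selman
\cite{LLS} raised the question of whether the choice matters. It does
for EXP and NEXP \cite{Wat,BHT}. For $\NP$ a separation would imply
$\mathrm{P}\neq\NP$, so the problem is to find out which hypotheses are
enough.

Lutz and Mayordomo \cite{LM} gave the first separation, assuming that
$\NP$ does not have p-measure 0. Later papers used weaker forms of
almost-everywhere hardness \cite{AB,PS02,PS04}. Gu, Hitchcock, and Pavan
\cite{GHP} assumed $2^{n^\epsilon}$-secure one-way permutations together
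with $\mathrm{NEEE}\cap\mathrm{coNEEE}\not\subseteq\mathrm{EEE}/\log$.
Mandal, Pavan, and Venugopalan \cite{MPV} assumed that the accepting
computations of a double-exponential-time machine take
triple-exponential time to find. Each of these hypotheses contains a
lower bound of order $2^{n^\epsilon}$ or more, up to scaling. It has
remained open whether a traditional hypothesis suffices, such as
$\mathrm{P}\neq\NP$, an infinite polynomial-time hierarchy, or the
existence of one-way functions.

Hitchcock and Shafei \cite{HS} studied the problem for reductions that
take advice. Assuming that $\NP\cap\coNP$ does not have p-measure 0, they
found for each $c$ a 2-truth-table complete set that is not many-one
complete with $n^c$ bits of advice. They asked for a separation above
$\leqmp$-completeness. They noted that this requires
$\NP\not\subseteq\Ppoly$, and mentioned an infinite hierarchy as a
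hypothesis that one might add.

\paragraph*{Separating Turing Completeness from Nonuniform Many-One Completeness.}
In Section~\ref{sec:sep} we obtain such a separation, with a uniform
Turing reduction, from one hypothesis about polynomial-size circuits.
The \emph{Refutation Hypothesis} says that for some $\NP$ problem and
some samplable distribution, a noticeable fraction of the instances are
negative but have no short proof of this. It follows from the
nondeterministic version of Feige's hypothesis on random 3-CNF formulas
\cite{Feige}, and from the existence of a polynomial-time demi-bit
generator in the sense of Rudich \cite{Rudich}. We do not know whether it
is comparable with the hypotheses above.

The complete set is a lexicographic cut, as in \cite{Krentel,OW}. We
attach test instances to each formula by means of an extractor, so that a
useful query must contain the answers to its tests. The covering argument
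of Fortnow and Santhanam \cite{FS}, which was applied to NP-hard sets in
\cite{BH,GHP}, then turns a many-one reduction into a source of
refutations.

\paragraph*{Collapsing Nonuniform Turing Completeness to Many-One Completeness.}
In Section~\ref{sec:collapse} we construct an oracle relative to which
$\PH$ is infinite and every $\leqTp$-complete set for $\NP$ is
$\leqm$-complete. All the completeness notions studied in \cite{HS}
coincide there. We know of no earlier oracle with $\mathrm{P}\neq\NP$ for
which even uniform Turing completeness implies many-one completeness. The
oracle of Fenner, Fortnow, and Kurtz \cite{FFK} for the isomorphism
conjecture concerns sets that are already many-one complete. The closest
techniques are the repeated random restrictions used by Impagliazzo
\cite{Imp} and by Hirahara and Nanashima \cite{HN} to make $\NP$ easy on
average but hard in the worst case.

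\paragraph*{One-Way Permutations and the Collapse.}
In Section~\ref{sec:owp} we show that the same oracle can contain a
permutation that is one-way against polynomial-size circuits. Hence none
of the three traditional hypotheses above yields a relativizing
separation, and neither does their conjunction.

\section{Preliminaries}

Languages are subsets of $\bits^*$, and $L[x]$ is $1$ if $x\in L$ and $0$
otherwise. Logarithms have base 2. We write $A\leqmp B$ and $A\leqTp B$
for polynomial-time many-one and Turing reductions that receive an advice
string of polynomial length, depending only on the input length. A
complete set for $\NP$ is required to be in $\NP$. We encode formulas so
that they can be padded to any greater length. Relative to an oracle, all
machines and circuits may query the oracle, including the reductions.

A \emph{refuter} for $L$ is a nondeterministic circuit that accepts no
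member of $L$. A \emph{sampler} $D$ maps $m$ and $r\in\bits^{\rho(m)}$ to
a string $D_m(r)$ in time polynomial in $m$. Here $\rho(m)\geq m$ is a
polynomial, and the length of $D_m(r)$ depends only on $m$.

\begin{hypothesis}
There are $L\in\NP$, a sampler $D$, and a polynomial $p$ such that every
family of polynomial-size refuters $R_m$ for $L$ satisfies
\[
\Pr_r\bigl[D_m(r)\notin L\text{ and $R_m$ does not accept }D_m(r)\bigr]
 >1/p(m)
\]
for all sufficiently large $m$.
\end{hypothesis}

Each of the following statements implies the hypothesis.
\begin{enumerate}
\item For some constant $\Delta\geq 6$, polynomial-size refuters for
  $\SAT$ accept at most half of the 3-CNF formulas with $m$ variables and
  $\Delta m$ clauses, for all large $m$. Almost all of these formulas are
  unsatisfiable. The short refutations of Feige, Kim, and Ofek \cite{FKO}
  need about $m^{1.4}$ clauses.
\item There is a polynomial-time map $G:\bits^m\to\bits^{m+1}$ such that
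  polynomial-size refuters for the range of $G$ accept less than a
  quarter of $\bits^{m+1}$, for all large $m$. A polynomial-time demi-bit
  generator has this property. See \cite{Rudich,TZ,LRZ} for background.
\end{enumerate}

We use two published results. The first follows from the extractor of
Guruswami, Umans, and Vadhan, taken with min-entropy $2\rho(m)$ and error
$1/p(m)$.

\begin{theorem}[\cite{GUV}]\label{th:ext}
Let $\rho(m)\geq m$ and $p(m)\geq 1$ be polynomials. There is a function
$\Ext_m(\phi,s)\in\bits^{\rho(m)}$, defined for $|\phi|\geq2\rho(m)$ and
seeds $s$ of length $O(\log|\phi|)$ and computable in time polynomial in
$|\phi|$, with the following property. If $\Phi\subseteq\bits^N$ has at
least $2^{2\rho(m)}$ elements, then the values $\Ext_m(\phi,s)$ with
$\phi\in\Phi$ include all but a $1/p(m)$ fraction of $\bits^{\rho(m)}$.
\end{theorem}

\begin{theorem}[H{\aa}stad \cite{Has}]\label{th:hastad}
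For every $k$ there are $d$ and $c>0$ such that, for all large $n$, the
read-once formula with $d$ alternating levels of OR and AND gates of
fan-in $n$ has no depth-$k$ circuit of size $2^{n^c}$.
\end{theorem}

\section{Separating Turing Completeness from Nonuniform Many-One
Completeness}\label{sec:sep}

Our first theorem gives one set that defeats many-one reductions with any
polynomial amount of advice.

\begin{theorem}\label{th:sep}
If the Refutation Hypothesis holds, then there is a $\leqT$-complete set
for $\NP$ that is not $\leqmp$-complete.
\end{theorem}

\begin{proof}
Let $L,D,\rho,p$ be as in the hypothesis, and take $\Ext$ from
Theorem~\ref{th:ext}. The \emph{tests} of a string $\phi$ are the strings
$D_m(\Ext_m(\phi,s))$, for all $m\geq1$ with $2\rho(m)\leq|\phi|$ and all
seeds $s$. We call $m$ the \emph{level} of the test. List the polynomially
many tests as $y_1,\dots,y_t$ in order of increasing level, and define
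\[
\chi(\phi)=L[y_1]\cdots L[y_t]\,\SAT[\phi],\qquad
A=\{\langle\phi,v\rangle : |v|=|\chi(\phi)|\text{ and }v\leq\chi(\phi)\},
\]
where strings are compared lexicographically. We have $v\leq\chi(\phi)$
if and only if there is a string $v'\geq v$ all of whose 1s are 1s of
$\chi(\phi)$. Therefore $A\in\NP$. Binary search with oracle $A$ finds
$\chi(\phi)$, so $A$ is $\leqT$-complete.

Suppose that $A$ is $\leqmp$-complete. Consider the $\NP$ set of tuples
$z=(x_1,\dots,x_n)$, with each $|x_i|=n$, that have a component in
$\SAT$. Let $z\mapsto\langle\phi_z,v_z\rangle$ be a $\leqmp$-reduction
from this set to $A$. We may assume $|v_z|=|\chi(\phi_z)|$, because
malformed outputs can be replaced by a fixed well-formed nonmember of
$A$. Thus
\begin{equation}\label{eq:red}
v_z>\chi(\phi_z)\quad\Longleftrightarrow\quad
\text{no component of $z$ is in }\SAT.
\end{equation}

Let $c(n)$ be the least size of a nondeterministic circuit that accepts
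exactly $\bits^n\setminus\SAT$. Choose a constant $b$ such that, for
large $m$, we have $2\rho(m)\leq m^b$ and membership in $L$ of a test of
level at most $m$ reduces to a formula of length $m^b$. Fix a large $m$,
and put $k=m^b$ and $n=k^2$. The \emph{head} of $v_z$ or of
$\chi(\phi_z)$ is the prefix that corresponds to the tests of level at
most $m$. We use two kinds of rules to prove that a string
$x\in\bits^n$ is not in $\SAT$.
\begin{enumerate}
\item The \emph{head rule} covers $x$ if $x$ is a component of some $z$
  for which the head of $v_z$ is greater than the head of $\chi(\phi_z)$.
\item For a string $\phi$, the \emph{$\phi$-rule} covers $x$ if $x$ is a
  component of some $z$ with $\phi_z=\phi$ and $v_z>\chi(\phi)$.
\end{enumerate}
By \eqref{eq:red}, the rules cover only strings outside $\SAT$. The
inequality in the head rule holds if and only if there is a position $i$
in the head such that $v_z$ has a 1 at $i$, $y_i\notin L$, and
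$y_{i'}\notin L$ at every earlier position $i'$ where $v_z$ has a 0. So
the set covered by the head rule has a nondeterministic circuit of size
$n^{O(1)}c(k)$. The set covered by a $\phi$-rule has one of size
$n^{O(1)}$, with $\phi$ and $\chi(\phi)$ built in.

Start with the set $U$ of strings in $\bits^n\setminus\SAT$ that the head
rule does not cover. While $U$ is nonempty and some $\phi$-rule covers at
least half of $U$, remove from $U$ the strings that this rule covers.
There are at most $n+1$ rounds.

\begin{claim}
If $m$ is sufficiently large, then $U$ is empty at the end.
\end{claim}
\begin{proof}
Suppose that it is not, and let $z\in U^n$. By \eqref{eq:red} we have
$v_z>\chi(\phi_z)$. The head rule covers no component of $z$, so
\begin{equation}\label{eq:head}
\text{$v_z$ and $\chi(\phi_z)$ have the same head.}
\end{equation}
Also, the $\phi_z$-rule covers every component of $z$, and it covers less
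than half of $U$.

Choose $x_i^0,x_i^1\in U$ independently and uniformly for
$1\leq i\leq n$. For $\sigma\in\bits^n$ let
$z(\sigma)=(x_1^{\sigma_1},\dots,x_n^{\sigma_n})$. Suppose that $\sigma$
and $\sigma'$ differ in $h$ places, and condition on $z(\sigma)$. Then
$\phi_{z(\sigma')}=\phi_{z(\sigma)}$ is possible only if the
$\phi_{z(\sigma)}$-rule covers $h$ independent uniform elements of $U$.
This has probability at most $2^{-h}$. The mean of $2^{-h}$ over
independent uniform $\sigma,\sigma'$ is $(3/4)^n$. We can therefore fix
the strings $x_i^0,x_i^1$ so that $\phi_{z(\sigma)}$ has collision
probability at most $(3/4)^n$, and hence takes at least $(4/3)^n$ values.
These values have polynomially many lengths. So some set $\Phi$ of at
least $2^k\geq2^{2\rho(m)}$ of them has a common length, and this length
is at least $2\rho(m)$.

Consider the following nondeterministic circuit, which has the strings
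$x_i^0,x_i^1$ built in. On input $y$ it guesses $\sigma$ and a seed $s$.
It accepts if $y$ is the test of $\phi_{z(\sigma)}$ with level $m$ and
seed $s$, and the corresponding bit of $v_{z(\sigma)}$ is 0. By
\eqref{eq:head} it is a refuter for $L$, and it accepts every level-$m$
test of a member of $\Phi$ that is not in $L$. By Theorem~\ref{th:ext},
the probability that $D_m(r)$ is outside $L$ and is not accepted is at
most $1/p(m)$. The size of the circuit is bounded by a fixed polynomial
in $m$. The hypothesis allows this for only finitely many $m$.
\end{proof}

The head rule and at most $n+1$ other rules therefore cover
$\bits^n\setminus\SAT$. So there is a constant $a$ such that
$c(k^2)\leq k^{2a}c(k)$ whenever $k=m^b$ and $m$ is large. Take such a
$k_0$ and put $k_{i+1}=k_i^2$. Then
\[
c(k_i)\leq(k_1k_2\cdots k_i)^a\,c(k_0)\leq k_i^{2a}\,c(k_0).
\]
A formula of length $n\geq k_0$ can be padded to some length
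$k_i\leq n^2$. It follows that $\coNP\subseteq\NP/\poly$. Then $L$ has
polynomial-size refuters that accept all its negative instances, contrary
to the hypothesis.
\end{proof}

A uniform reduction is a special case of a nonuniform one, so we have the
following corollary.

\begin{corollary}
If the Refutation Hypothesis holds, then $\leqT$-completeness differs
from $\leqm$-completeness for $\NP$, and $\leqTp$-completeness differs
from $\leqmp$-completeness for $\NP$.
\end{corollary}

\section{Collapsing Nonuniform Turing Completeness to Many-One
Completeness}\label{sec:collapse}

We now ask whether worst-case hardness would have been enough. The answer
is negative for relativizing proofs.

The idea is to run a given Turing reduction on the question whether a
block of the oracle contains a string. Comparing the empty block with
blocks that contain one string isolates a single query whose answer is
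the OR of the block. We fill the block with the accepting paths of an
$\NP$ computation and record the query in a table. The table must remain
correct when other parts of the oracle are later used for
diagonalization. So we keep many copies of those parts, and discard the
copies on which the table depends.

The following lemma controls this dependence. It is in the spirit of
H{\aa}stad's switching lemma \cite{Has}. We identify an assignment with
its set of true variables, and write $\tau^+$ and $\tau^-$ for the
disjoint sets of positive and negated variables of a term $\tau$.

\begin{lemma}\label{lm:dnf}
Fix a DNF formula whose terms have at most $t$ literals, and let $Y$
contain each variable independently with probability $1/(2t)$. With
probability at least $1-2^{-h}$, there is a set $F\subseteq Y$ of at most
$ht$ variables of the formula such that the formula is constant on
$\{Z:F\subseteq Z\subseteq Y\}$.
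\end{lemma}

\begin{proof}
Start with $F=\emptyset$ and repeat the following round. Find the first
term $\tau$ with $\tau^+\subseteq Y$ and $\tau^-\cap F=\emptyset$. If
there is none, stop; the formula is false between $F$ and $Y$. Otherwise
add $\tau^+\cup(\tau^-\cap Y)$ to $F$. If $\tau^-\cap Y=\emptyset$, stop;
the formula is true between $F$ and $Y$. A round adds at most $t$
variables to $F$.

Condition on the history up to the choice of $\tau$. This event says that
$F\cup\tau^+\subseteq Y$ and that certain other sets are not contained in
$Y$. A variable $v\in\tau^-$ is outside $F\cup\tau^+$, so deleting $v$
from $Y$ preserves the event. Hence the conditional probability of
$v\in Y$ is at most $1/(2t)$. Each round therefore stops with conditional
probability at least $1/2$.
\end{proof}

\begin{theorem}\label{th:collapse}
There is an oracle $O$ relative to which $\PH$ is infinite and every
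$\leqTp$-complete set for $\NP$ is $\leqm$-complete.
\end{theorem}

\begin{proof}
Fix a standard $\leqm$-complete set for $\NP^O$ of the form
\[
C^O=\{z: V^O(z,p)=1\text{ for some }p\in\bits^{|z|}\},
\]
where the polynomial-time verifier $V$ makes at most $|z|$ queries, each
of length at most $|z|$.

A \emph{cell} is a string $001^j0xuw$ with $|x|=|u|=|w|$. The cells with
given $j,x$ form a \emph{copy}. Those with given $j,x,u$ form a
\emph{block}, and $w$ is the \emph{position} of the cell in its block.
Define
\[
K^O=\{1^j0xu : |x|=|u|\text{ and the block $(j,x,u)$ meets }O\}\in\NP^O.
\]
For each $k$, take $d$ from Theorem~\ref{th:hastad} for depth $k+2$. Let
$H_k^O\in\PH^O$ consist of the strings $1^j0x$ such that
\[
\exists u_1\,\forall u_2\cdots\mathsf{Q}u_d\quad
1^j0x\,u_1\cdots u_d\,0\cdots0\in K^O.
\]
Here each $u_b$ has $\lceil\log|x|\rceil^3$ bits, and the zeros extend
$u_1\cdots u_d$ to length $|x|$. If $x$ is too short for this, the string
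is not in $H_k^O$.

\paragraph*{Requirements.}
There are two kinds of requirements, and all machines in them have
polynomial clocks.
\begin{enumerate}
\item A \emph{collapse requirement} for an advice-taking oracle machine
  $M$ and a nondeterministic oracle machine $N$: if $M$, with some advice,
  reduces $K^O$ to $L(N^O)$, then $C^O\leqm L(N^O)$ relative to $O$.
\item A \emph{hierarchy requirement} for a $\Sigma_k$ oracle machine $P$:
  the machine $P^O$ does not decide $H_k^O$.
\end{enumerate}
Meeting all of them proves the theorem. Give each requirement its own
index $j$. Choose $j$ so large that, for every $\ell\geq2$ and all inputs
of length at most $3\ell$, the advice length and the running times are
less than $\ell^j$. This includes the running time of $N$ on the queries
of $M$. Unused indices are ignored.

\paragraph*{States.}
A \emph{state} gives each string an entry, which is $0$, $1$,
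\emph{free}, or a \emph{link} $(z,p)$. Only cells can be free or have
links. A link at a cell with $|x|=\ell$ satisfies
$|z|=|p|\leq\sqrt\ell$. A state and a set $Z$ of free cells determine an
oracle $O_Z$ by induction on length. Entries $0$ and $1$ give membership
directly, a free cell is in $O_Z$ if it is in $Z$, and a cell with link
$(z,p)$ is in $O_Z$ if $V^{O_Z}(z,p)=1$.

Membership of $y$ in $O_Z$ can be decided by looking up at most $|y|+1$
entries, and testing the free ones for membership in $Z$. This follows by
induction, since a link costs at most $1+|z|(|z|+1)\leq|y|+1$ lookups. In
particular, membership of $y$ is computed by a decision tree of depth at
most $|y|+1$ whose variables are the free cells.

\paragraph*{Stages.}
Let $\ell_i=2^{2^i}$. The construction starts at a stage $i_0$ that is
large enough for the estimates below. We also store a length-preserving
permutation $\pi$ in the oracle: bit $b$ of $\pi(\xi)$, for
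$|\xi|=\kappa$, is the entry of $1\xi1^b0^{\kappa-b}$. It plays no role
until Section~\ref{sec:owp}. Initially $\pi$ is the identity on the
lengths $\kappa$ with $2\kappa+1<\ell_{i_0}$, and all other entries are 0.
Stage $i$ has three parts.
\begin{enumerate}
\item For each $j$ with $2^j\mid i$, in increasing order, \emph{close}
  the reserve of requirement $j$ if it has one. Closing is described
  below.
\item For each requirement $j$ that has not been \emph{retired} and
  satisfies $2^j\mid i$ and $4^j\leq i$, \emph{open a reserve} of length
  $\ell_i$. This makes all cells with index $j$ and $|x|=\ell_i$ free.
\item Store $\pi$ on the lengths $\kappa$ with
  $\ell_i\leq2\kappa+1<\ell_{i+1}$.
\end{enumerate}
A closing at stage $i$ leaves no free cells in its own reserve. It changes
only cells that were free when it began, and table strings of length
$\ell_i$. It may \emph{destroy} the other reserves by fixing all their
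free cells. So every entry eventually becomes fixed and is not free, and
the limiting state determines $O$. If $Z$ is the set of cells that are
free at the start of a closing at stage $i$ and belong to $O$, then $O$
agrees with the oracle $O_Z$ of that moment on all strings shorter than
$\ell_i$.

Call $T=\ell_i$ the \emph{scale} of stage $i$. A reserve with index $j$
and length $\ell$ is due to close $2^j$ stages after it opens, at scale
$T=\ell^{2^{2^j}}$. Since $4^j\leq\log\log\ell$, this scale satisfies
\begin{equation}\label{eq:scale}
\ell^{4j}\leq T\leq2^{\log^2\ell}.
\end{equation}
The upper bound also holds for every earlier scale, so any fixed power of
such a scale is $2^{o(\ell)}$. When requirement $j$ closes, all other open
reserves have larger indices.

An open reserve has a \emph{prefix} $\alpha$, which is initially empty.
Its copies $x$ that extend $\alpha$ are \emph{live}. All its free cells
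lie in live copies, and all other cells of the live copies have entry 0.
A closing at scale $T$ that does not destroy this reserve will lengthen
$\alpha$ by $4\log T$ bits and keep at least a $1/(4T)$ fraction of the
free cells of each block that remains live. At most
$j2^j\leq\log\log\ell$ closings occur while the reserve is open. By
\eqref{eq:scale}, at all times
\begin{equation}\label{eq:size}
|\alpha|\leq\ell/2,\quad\text{and each block of a live copy has at least
$2^{0.9\ell}$ free cells.}
\end{equation}

We now describe the closing of a reserve with index $j$ and length $\ell$
at scale $T$. Fix one of its live copies $x$. ``Block $u$'' means the
block $(j,x,u)$.

\paragraph*{Closing a hierarchy requirement.}
Select one free cell from each block $u_1\cdots u_d0\cdots0$, and set all
other free cells of all reserves to 0. As a function of the selected
cells, membership of $1^j0x$ in $H_k^O$ is the formula of
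Theorem~\ref{th:hastad} with fan-in $n=2^{\log^3\ell}$. Acceptance of
$1^j0x$ by $P$ is computed by $k$ levels of gates of fan-in at most
$2^{\ell^j}$ above decision trees of depth at most $\ell^{2j}$. This gives
a circuit of depth $k+2$ and size at most $2^T$.

By \eqref{eq:scale} we have $n^c>T$ for large $\ell$. We choose the index
of the requirement large enough that these estimates,
Theorem~\ref{th:hastad}, and $d\leq\log\ell$ apply whenever it opens a
reserve. Then some setting of the selected cells makes $P$ wrong. Fix this
setting and retire the requirement. The other reserves are destroyed.

\paragraph*{Closing a collapse requirement.}
Throughout this part, $O_Z$ refers to the state at the start of the
closing. A \emph{question} is a query that $M$ might ask on an input
$1^j0xu$, either to $O_Z$ or to $L(N^{O_Z})$. There are at most $2^T$
questions. The answer to each is a DNF formula in the free cells, with
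terms of at most $\ell^{2j}\leq T$ literals. For a question to $O_Z$, the
negated answer is also such a formula. An advice string $a$ is
\emph{right on $u$ at $Z$} if $M$, with advice $a$ and these two oracles,
accepts $1^j0xu$ exactly when $Z$ meets block $u$.

Let $Y$ contain each free cell of each reserve independently with
probability $1/(2T)$. Let $Y_u$ be the set of positions of $Y$ in block
$u$. An \emph{edit} is a pair $(u,E)$ with $E\subseteq Y_u$ and
$|E|\leq1$. For a set $\mu$ of edits on distinct blocks, obtain
$Y^\mu\subseteq Y$ by replacing $Y_u$ with $E$ for each $(u,E)\in\mu$. A
\emph{certificate} for a question at $Y^\mu$ is a set $F\subseteq Y$,
outside the edited blocks, such that the answer is the same at every $Z$
that satisfies $F\subseteq Z\subseteq Y^\mu$ and agrees with $Y^\mu$ on
the edited blocks. With probability at least $1/2$, both of the following
hold.
\begin{enumerate}
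\item[(Y1)] $Y$ contains at least a $1/(4T)$ fraction of the free cells
  of each block of each live copy.
\item[(Y2)] If $|\mu|\leq6T$, then every question has a certificate at
  $Y^\mu$ with at most $3T^3$ cells.
\end{enumerate}
Property (Y1) follows from the Chernoff bound, \eqref{eq:scale}, and
\eqref{eq:size}. For (Y2), there are at most
$(2^{2\ell+2})^{6T}\leq2^{T^2}$ sets $\mu$ that could arise for any $Y$.
For each of them and each question, substitute the edited blocks into the
DNF formula and apply Lemma~\ref{lm:dnf} with $t=T$ and $h=3T^2$. The
total failure probability is at most $2^{T^2+T-3T^2}$.

Fix a set $Y$ with both properties, and set the free cells outside $Y$ to
0. A run of $M$ asks fewer than $T$ questions. So the union of their
certificates has at most $3T^4$ cells, and it certifies the whole run.

Divide $\bits^\ell$ into $6T$ \emph{groups}, each of size at least
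$2^\ell/(12T)$. From now on, sets of edits use each group at most once. A
\emph{random edit} in a group has $u$ uniform in the group. Its set $E$ is
empty with probability $1/2$, and otherwise is $\{w\}$ with $w$ uniform in
$Y_u$. We write $\mu+e$ for $\mu\cup\{e\}$.

\medskip\noindent
\emph{Case 1: for every advice string $a$, every $\mu$, and every group
not used by $\mu$, a random edit $e=(u,E)$ in that group makes $a$ right
on $u$ at $Y^{\mu+e}$ with probability at most $3/4$.}

\begin{claim}\label{cl:kill}
There is a set $\mu$ of $6T$ edits such that every advice string is wrong
on some block at $Y^\mu$.
\end{claim}
\begin{proof}
Fix $a$. Suppose that $\mu$ uses all but $r$ groups, and let
$e_1,\dots,e_r$ be independent random edits in the remaining groups.
Consider the probability that $a$ is right at $Y^{\mu+e_1+\cdots+e_r}$ on
all $r$ newly edited blocks. Let $f(r)$ be its maximum over $\mu$. Then
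$f(0)=1$ and $f(1)\leq3/4$.

Let $r\geq2$, and let $u$ be the block of $e_1$. With probability at most
$3/4$, the advice is right on $u$ at $Y^{\mu+e_1}$. Given any such $e_1$,
it ends up right on the other $r-1$ blocks with probability at most
$f(r-1)$. If instead it is wrong on $u$ at $Y^{\mu+e_1}$, then it stays
wrong unless the block of some $e_b$, $b\geq2$, meets the certificate of
that run. Given $e_1$, the probabilities of these events sum to at most
$3T^4\cdot12T/2^\ell\leq1/16$. Given $e_1$ and $e_b$, the advice ends up
right on the other $r-2$ blocks with probability at most $f(r-2)$. Hence
\[
f(r)\leq\tfrac34f(r-1)+\tfrac1{16}f(r-2),
\]
and induction gives $f(r)\leq(7/8)^r$. In particular $f(6T)<2^{-T}$.
There are fewer than $2^T$ advice strings, so a union bound proves the
claim.
\end{proof}

Fix all free cells according to this $Y^\mu$, and retire the requirement.
The other reserves are destroyed. The inputs $1^j0xu$ all have the same
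length, so no choice of advice makes $M$ a reduction from $K^O$ to
$L(N^O)$.

\medskip\noindent
\emph{Case 2: the probability exceeds $3/4$ for some $a$, some $\mu$, and
some group $\Gamma$ not used by $\mu$.}

Put $Z_u=Y^{\mu+(u,\emptyset)}$ and $Z_{u,w}=Y^{\mu+(u,\{w\})}$. Choose
$u\in\Gamma$ and then $w\in Y_u$ uniformly. With probability more than
$1/2$, the advice $a$ is right on $u$ at both $Z_u$ and $Z_{u,w}$. In that
event the first run rejects and the second accepts.

For each question in the run at $Z_u$, except the questions to
$L(N^{O_Z})$ that are answered no, fix a satisfied term that proves its
answer. These terms mention at most $T^2$ cells. Call $(u,w)$ \emph{good}
if $a$ is right on $u$ in both runs and position $w$ of block $u$ is not
among these cells. For a good pair, the first question answered
differently in the two runs must be a query $q(u,w)$ to $L(N^{O_Z})$. Its
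answer is no at $Z_u$ and yes at $Z_{u,w}$. Let $\tau(u,w)$ be a term of
its DNF formula that is satisfied by $Z_{u,w}$. Let $F(u,q)$ denote a
certificate from (Y2) for the query $q$ at $Z_u$. The \emph{support} of
the pair is
\[
F(u,q(u,w))\cup\tau(u,w)^+,
\]
and it has at most $4T^3$ cells.

Extend the prefix of every other reserve by the same string $\gamma$ of
$4\log T$ bits. For uniform $\gamma$, a given support meets a copy that
remains live with probability at most $4/T$. Call a good pair
\emph{usable} if its support meets no such copy. We can fix $\gamma$ so
that $(u,w)$ is usable with probability at least
$1/2-T^2/\min_u|Y_u|-4/T\geq1/3$.

Let $U$ be the set of $u\in\Gamma$ for which at least $1/6$ of the
positions $w\in Y_u$ give usable pairs. Then $|U|\geq|\Gamma|/5$. For
fixed $u$, all the queries $q(u,w)$ occur in the run at $Z_u$. So for each
$u\in U$ there are a query $q_u$ and a set $B_u\subseteq Y_u$, of size at
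least $|Y_u|/(6T)$, such that $(u,w)$ is usable and $q(u,w)=q_u$ for all
$w\in B_u$. By \eqref{eq:scale}, \eqref{eq:size}, and (Y1),
\begin{equation}\label{eq:many}
|U|\geq2^{0.8\ell}\quad\text{and}\quad|B_u|\geq2^{0.8\ell}.
\end{equation}

Leave free the cells of $Y$ in the live copies of the other reserves, and
set all remaining free cells according to $Y^\mu$. Next choose a uniformly
random injection $z\mapsto u_z$ from the strings of length at most
$\sqrt\ell$ into $U$. For each $z$, choose independently a uniformly
random injection $p\mapsto w_{z,p}$ from $\bits^{|z|}$ into $B_{u_z}$. We
require the following.
\begin{enumerate}
\item[(I1)] If $z\neq z'$, then no support of a pair $(u_z,w_{z,p})$
  meets block $u_{z'}$.
\item[(I2)] If $p\neq p'$, then position $w_{z,p'}$ of block $u_z$ is not
  in $\tau(u_z,w_{z,p})^-$.
\end{enumerate}
These are $2^{O(\sqrt\ell)}$ conditions. By \eqref{eq:many}, each fails
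with probability at most $4T^3/(2^{0.8\ell}-1)$. So all of them hold with
probability at least $1/2$, and we fix injections for which they do.

Reset each block $u_z$ to 0, and then give its position $w_{z,p}$ the link
$(z,p)$, for every $p$. Finally, write a table. Encode the triples
$(j,z,v)$ with $|z|,|v|\leq\ell^j$ as strings of length $T$ that begin
with $01$. For $|z|\leq\sqrt\ell$, give $(j,z,v)$ entry 1 if $v$ is a
prefix of $q_{u_z}$. Prefix search then recovers $q_{u_z}$ from $z$ in
time polynomial in $T$. This ends the closing.

\begin{claim}\label{cl:table}
For $|z|\leq\sqrt\ell$, the final oracle satisfies
$z\in C^O\Leftrightarrow q_{u_z}\in L(N^O)$.
\end{claim}
\begin{proof}
Let $Z$ consist of the cells that were free at the start of the closing
and belong to $O$. Then $Z\subseteq Y^\mu$, and the two sets differ only
in the blocks $u_{z'}$ and in the copies that remained live. Write
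$u=u_z$. By usability and (I1), the support of any pair $(u,w_{z,p})$
avoids all these places except block $u$.

Suppose that $z\notin C^O$. Then $Z$ misses block $u$. Hence
$F(u,q_u)\subseteq Z\subseteq Z_u$, and $Z$ agrees with $Z_u$ on the
edited blocks. The certificate shows that $q_u\notin L(N^O)$.

Suppose that $V^O(z,p)=1$, and let $\tau=\tau(u,w_{z,p})$. The only
possible element of $\tau^+$ in block $u$ is position $w_{z,p}$, which is
in $Z$. The rest of $\tau^+$ lies in $Y^\mu$ and in the support, so it is
also in $Z$. Outside block $u$, the set $\tau^-$ misses $Y^\mu$ and
therefore misses $Z$. Inside block $u$, the set $Z$ contains only
positions $w_{z,p'}$. The set $\tau^-$ misses these by (I2) and the choice
of $\tau$. Thus $Z$ satisfies $\tau$, and $q_u\in L(N^O)$.
\end{proof}

\paragraph*{Verification.}
A reserve of requirement $j$ is destroyed only when a requirement with a
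smaller index retires. This happens finitely often. So every hierarchy
requirement eventually closes a reserve and is met. A collapse requirement
that retires is also met.

Suppose that a collapse requirement $j$ never retires. Then there is an
$i^*$ such that, for every $i\geq i^*$ divisible by $2^j$, the reserve
opened at stage $i$ is closed by Case 2. Given $z$, find the least such
$i$ with $\ell_i\geq|z|^2$, and read $q_{u_z}$ from the table at length
$\ell_{i+2^j}$. Either $i$ is the first of these stages or
$\ell_{i-2^j}<|z|^2$. Since $j$ is fixed, $\ell_{i+2^j}$ is polynomial in
$|z|$. By Claim~\ref{cl:table}, this is a polynomial-time many-one
reduction from $C^O$ to $L(N^O)$.
\end{proof}

\section{One-Way Permutations and the Collapse}\label{sec:owp}

The tables of Section~\ref{sec:collapse} contain the results of
computations with an $\NP$ oracle, so they might help to invert $\pi$. We
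show that they do not. Each table entry is a fresh random sample, and so
the entries that an inverter reads can be replaced by advice. This follows
the ideas of presampling \cite{Unruh} and of simulatable adversaries
\cite{GW}.

Fix a length $\kappa$, and put $Q=2^{\lceil\log^2\kappa\rceil}$. An
\emph{attack} is a probabilistic program with no time bound. It receives a
uniform $y\in\bits^\kappa$, and it may look up the entries of a state at
no more than $Q$ strings, each of length at most $Q$. It \emph{wins} if it
looks up all $\kappa$ strings that store the value of $\pi$ at
$\pi^{-1}(y)$. Whether it has won is determined by $y$, its lookups, and
their answers. A state is \emph{$(S,\epsilon)$-secure} if no attack with a
program of at most $S$ bits wins with probability greater than $\epsilon$.

The next lemma is the repetition argument for advice; compare \cite{Imp}.

\begin{lemma}\label{lm:repeat}
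Let $\sigma$ be a random state with finitely many possible values. Suppose
that, for every list $H$ of at most $3SQ$ lookups and answers that has
positive probability, every attack of at most $S$ bits wins with
probability at most $\epsilon$ conditioned on $\sigma$ agreeing with $H$.
Then $\sigma$ is $(S,2\epsilon)$-secure with probability at least
$1-2^{-S}$.
\end{lemma}

\begin{proof}
Fix an attack, and let $\omega(\sigma)$ be its probability of winning on
$\sigma$. Run it $3S$ times on the same $\sigma$, with independent inputs
and coins. Conditioned on the earlier runs, each run wins with probability
at most $\epsilon$. Hence
$\mathbb{E}[\omega(\sigma)^{3S}]\leq\epsilon^{3S}$, and Markov's
inequality gives $\Pr[\omega(\sigma)>2\epsilon]\leq2^{-3S}$. There are
fewer than $2^{S+1}$ programs of at most $S$ bits.
\end{proof}

\begin{theorem}\label{th:owp}
The oracle of Theorem~\ref{th:collapse} can be chosen so that every
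polynomial-size family of circuits with $O$-gates inverts $\pi$ on at most
a $\kappa^{2-\log\kappa}$ fraction of $\bits^\kappa$, for all large
$\kappa$.
\end{theorem}

\begin{proof}
We divide the construction into steps of four types.
\begin{enumerate}
\item Storing $\pi$ on the new lengths of a stage. We draw independent
  uniform permutations for these lengths.
\item Drawing $Y$ and setting the free cells outside $Y$ to 0.
\item Drawing the injections in Case 2, resetting the blocks $u_z$, and
  writing the table.
\item All other steps: opening a reserve, closing a hierarchy requirement,
  and setting cells according to $Y^\mu$ in either case.
\end{enumerate}
After a step of type 4 at scale $T$, each new entry can be computed from
the old entry at the same string and a description of at most
$2^{\log^4T}$ bits. For a hierarchy requirement, the description lists the
at most $2^{d\log^3\ell}\leq2^{\log^4\ell}$ cells that are set to 1.
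Otherwise it gives only indices, lengths, prefixes, the copy $x$, and the
edits.

Fix a large $\kappa$. Call a step \emph{relevant} if it comes after $\pi$
is drawn on length $\kappa$ and it may change an entry at a string of
length at most $Q$. Other later steps do not affect security. By
\eqref{eq:scale}, the scale of a relevant step satisfies
\[
\sqrt\kappa\leq T\leq2^{\log^2Q}.
\]
So there are $O((\log\log\kappa)^2)\leq\log\kappa$ relevant steps. Put
$\Lambda=2^{\lceil\log^{17}\kappa\rceil}$. We maintain the following
invariant:
\begin{equation}\label{eq:inv}
\text{after $t$ relevant steps, the state is }
\bigl(\Lambda^{\lceil\log\kappa\rceil+1-t},\,4^t/Q\bigr)\text{-secure.}
\end{equation}
Every program bound $S$ here is at least $\Lambda$ and at most
$2^{O(\log^{18}\kappa)}$.

For $t=0$, consider the step that draws $\pi$ on length $\kappa$.
Condition on a list $H$, and also on the full values of $\pi$ at the
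points that $H$ mentions. The input $y$ is one of these values with
probability at most $3SQ/2^\kappa$. If it is not, each lookup at a new
point finds $\pi^{-1}(y)$ with probability at most $1/(2^\kappa-4SQ)$. The
winning probability is therefore at most $1/(2Q)$. By
Lemma~\ref{lm:repeat}, the invariant holds except with probability
$2^{-S}$.

\begin{claim}\label{cl:step}
Suppose that the state before a relevant step is
$(S\Lambda,\epsilon)$-secure, where $S$ is in the range above and
$\epsilon\geq1/Q$. Then the state after the step is
$(S,4\epsilon)$-secure except with probability $2^{-S}$.
\end{claim}
\begin{proof}
Fix an attack of at most $S$ bits on the new state, and condition on a
list $H$ of at most $3SQ$ lookups and answers. We simulate the attack by
an attack of at most $S\Lambda$ bits on the old state, with error at most
$\epsilon$. The conditional winning probability is then at most
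$2\epsilon$, and Lemma~\ref{lm:repeat} gives the claim.

The simulator contains the given attack, the list $H$, and the parameters
of the step. It makes the same lookups in the old state, so it wins
whenever the simulated attack wins. For a step of type 4, it computes the
new entries exactly from the description of the step. For a step of type
1, it samples the new permutations conditioned on $H$. For a step of type
2, it tosses a coin of bias $1/(2T)$ for each free cell that it meets and
that is not listed in $H$, and remembers the result. These simulations are
exact.

Now consider a step of type 3. We condition on some further facts about
the lookups in $H$. For a lookup in block $u$, we reveal whether $u=u_z$
for some $z$, and if so, which $z$. For a table lookup concerning $z$, we
reveal $u_z$ and $q_{u_z}$. It suffices to give a simulator for each
outcome, with these facts built in. If the same facts are revealed for
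each new lookup, then the injections remain uniform subject to the
revealed values and the values revealed to be unused. At most $4SQ$
lookups are involved in all.

The simulator also contains $Q$ independent samples $(u,q_u)$ with $u$
uniform in $U$. It answers a lookup from its recorded facts when they
determine the answer. Otherwise it proceeds as follows and records the
result.
\begin{enumerate}
\item At a new position in a block known to be $u_z$, it answers 0. By
  \eqref{eq:many}, this is wrong with probability at most
  $2^{\sqrt\ell}/(2^{0.8\ell}-4SQ)$.
\item In any other block of the copy $x$, it treats the block as unused
  and returns the old entry. The block is in fact used with probability at
  most $2^{\sqrt\ell+1}/(2^{0.8\ell}-4SQ)$.
\item At a table string concerning a new $z$, it uses the next sample as
  $(u_z,q_{u_z})$. The true $u_z$ is uniform on $U$ with at most $4SQ$
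  elements removed, so the statistical distance is at most
  $4SQ/2^{0.8\ell}$.
\item At any other string, it returns the old entry, which is correct.
\end{enumerate}
By \eqref{eq:scale}, $\ell\geq2^{\sqrt{\log T}}$, and this exceeds every
fixed power of $\log\kappa$. Each error is therefore at most
$2^{-\ell/2}$, and the total is at most
$Q2^{-\ell/2}\leq1/Q\leq\epsilon$. By averaging, we can fix the samples
without decreasing the simulator's probability of winning.

In every case the simulator has $O(SQ(Q+T)+2^{\log^4T})$ bits. Since
$\log T=O(\log^4\kappa)$, this is at most $S\Lambda$.
\end{proof}

Let $\kappa_0$ be a constant such that these estimates hold for all
$\kappa\geq\kappa_0$. A random step violates \eqref{eq:inv} for some
$\kappa\geq\kappa_0$ with probability at most
$\sum_{\kappa\geq\kappa_0}2^{-\kappa}<1/2$. It has the properties demanded
in Section~\ref{sec:collapse}, namely (Y1) and (Y2) or (I1) and (I2), with
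probability at least $1/2$. So at every step we can choose an outcome that
has those properties and preserves \eqref{eq:inv} for all
$\kappa\geq\kappa_0$.

The limiting state is then $(\Lambda,\kappa^2/Q)$-secure for every
$\kappa\geq\kappa_0$. A polynomial-size circuit with $O$-gates gives an
attack of polynomial size. The attack evaluates each oracle gate with
polynomially many lookups, and then looks up $\pi$ at the circuit's
output. It wins whenever the circuit inverts $\pi$. For large $\kappa$,
this has probability at most $\kappa^2/Q\leq\kappa^{2-\log\kappa}$.
\end{proof}

Combining Theorems~\ref{th:collapse} and~\ref{th:owp} gives the following.

\begin{corollary}
No relativizing proof separates any two completeness notions for $\NP$
between $\leqm$ and $\leqTp$ from the assumptions that $\PH$ is infinite
and that one-way permutations secure against polynomial-size circuits
exist.
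\end{corollary}

The proof of Theorem~\ref{th:sep} relativizes, because it uses only the
completeness and paddability of $\SAT$. So the Refutation Hypothesis fails
relative to $O$. On the other hand, $\NP\not\subseteq\coNP/\poly$ holds
there because $\PH$ is infinite \cite{Yap}, and inverting $\pi$ is hard on
average for deterministic circuits. Whether $\mathrm{P}\neq\NP$ alone
separates Cook completeness from Karp completeness remains open. A proof
that it does would have to be nonrelativizing.

\end{document}
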